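\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
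\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Quantum invariants of $3$-manifolds at every root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every complex simple Lie algebra and every root of unity, we construct a Witten--Reshetikhin--Turaev invariant of closed oriented $3$-manifolds by an explicit finite surgery formula. When the Weyl alcove is empty, the sum runs over torsion classes with smallest centralizer, and invariance follows from a Fourier transform on alternating polynomial-valued functions. The invariant comes from a ribbon fusion category, the de-equivariantization of the semisimplified category of tilting modules.

On integral homology spheres it equals the value of the unified invariant of Habiro and L\^e, which they define at small orders by analytic continuation. As a consequence, the unified invariant of every simple Lie algebra equals $1$ at all sixth roots of unity.
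\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main result}
Let $\fg$ be a complex simple Lie algebra with positive roots $\Phi^+\subset\Phi$, Weyl group $W$, Weyl vector $\rho$, and root and weight lattices $Q\subset P$. Short roots have squared length $2$ and long roots have squared length $2d$. Let $\xi$ be a root of unity of order $r$. Put $D=[P:Q]$, choose $\zeta$ with $\zeta^{2D}=\xi$, and write
\[
\xi^a=\zeta^{2Da}\qquad\bigl(a\in\tfrac1{2D}\ZZ\bigr).
\]
We denote by $V_\lambda$ the Weyl modules of the quantum group at $q=\xi$, by $\dim$ the quantum dimension, and by $J_L$ the quantum invariant of a framed link $L$. A \emph{color} is a formal complex linear combination of modules.

The Witten--Reshetikhin--Turaev (WRT) invariant of a $3$-manifold is obtained by coloring a surgery link with $\sum(\dim V_\lambda)V_\lambda$, where $\lambda$ runs over the Weyl alcove. For small $r$ the alcove is empty. Habiro and L\^e asked whether the invariant extends naturally to all roots of unity~\cite[\S1.1]{HL}. For an integral homology sphere $M$ they constructed
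\[
J^{\fg}_M\in\varprojlim_n\ZZ[q]/\bigl((1-q)\cdots(1-q^n)\bigr),
\]
whose values are the WRT invariants wherever these exist. They proposed the remaining values as an analytic continuation~\cite[\S1.3]{HL}. This does not apply to other manifolds, and the surgery colors in~\cite[\S8.4]{HL} require $r>d(h^\vee-1)$, where $h^\vee$ is the dual Coxeter number. Their work thus leaves the following problem.

\begin{problem}\label{prob:wrt}
For every $\fg$ and every root of unity $\xi$, define the WRT invariant of all closed oriented $3$-manifolds by a finite surgery formula, so that it equals $J^\fg_M(\xi)$ on integral homology spheres.
\end{problem}

The problem has a categorical refinement. When the alcove is nonempty, it indexes the simple objects in the semisimplification of the category of tilting modules. For small $r$ the semisimplification still exists~\cite{EO}, but it can have infinitely many simple objects. An object is called \emph{transparent} if its double braiding with every object is the identity.

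\begin{problem}\label{prob:cat}
Does the semisimplified tilting category always become a fusion category after de-equivariantization by its transparent objects?
\end{problem}

Reshetikhin and Turaev~\cite{RT} constructed the invariant for $\mathfrak{sl}_2$. General $\fg$ with a nonempty alcove is treated in~\cite{AP,Le,Sawin}. In the classical types, the skein constructions of~\cite{Blanchet,BB} depend on the rank only through a root of unity, which gives access to small orders for tensor representations. Brundan, Entova-Aizenbud, Etingof and Ostrik~\cite{BEEO} determined the semisimplification for $\mathrm{GL}_n$, and orthogonal groups are studied in~\cite{BT}. Our construction is uniform in $\fg$ and $\xi$, and includes the exceptional types and the spin representations.

Fix a lattice $Q\subset\Lambda\subset P$ and put $T=\Hom(\Lambda,\CC^\times)$. For $x\in\rho+\Lambda$ define
\[
t_x=\bigl(\mu\mapsto\xi^{(\mu,x)}\bigr)\in T,\qquad
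\theta_x=\xi^{((x,x)-(\rho,\rho))/2}.
\]
Both depend only on the image of $x$ in the finite $W$-set $A=(\rho+\Lambda)/rQ$. We call $(\Lambda,\zeta)$ \emph{admissible} if $\sum_{x\in A}\theta_x\ne0$. By Lemma~\ref{lem:admissible}, every $\xi$ has an admissible pair with $\Lambda=P$.

For $t\in T$, let $\Phi_t^+$ be the set of positive roots with $\alpha(t)=1$. Let $\Delta_t(u)=\prod_{\alpha\in\Phi_t^+}(\alpha,u)$, a polynomial in $u\in P\otimes\CC$. A \emph{class} is the $W$-orbit of some $t_x$. It is \emph{minimal} if $|\Phi_t^+|$ is least among all classes. Write $\cM$ for the set of minimal classes. We shall see that it contains the class $o$ of $t_\rho$. Using the Fischer form $\pair fg=(f(\partial)g)(0)$, set
\begin{equation}\label{eq:weights}
\nu(b)=|b|\,\pair{\Delta_t}{\Delta_t}\prod_{\alpha\in\Phi^+\setminus\Phi_t^+}|1-\alpha(t)|^2\quad(t\in b),
\qquad w_b=\frac{\nu(b)}{\nu(o)}>0.
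\end{equation}
For each $b\in\cM$ choose a dominant weight $\lambda_b\in\Lambda$ with $t_{\lambda_b+\rho}\in b$. Then $\dim V_{\lambda_b}\ne0$ by Lemma~\ref{lem:weyl}, and we define
\begin{equation}\label{eq:omega}
\Omega=\sum_{b\in\cM}\frac{w_b}{\dim V_{\lambda_b}}\,V_{\lambda_b}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\fg$ be a complex simple Lie algebra, let $\xi$ be any root of unity, and let $(\Lambda,\zeta)$ be admissible.
\begin{enumerate}
\item The values $c_\pm$ of the $\pm1$-framed unknots colored by $\Omega$ are nonzero. If $M$ is obtained by surgery on a link $L$ whose linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues, then
\[
\tau_M=c_+^{-\sigma_+}c_-^{-\sigma_-}J_L(\Omega,\ldots,\Omega)
\]
is an invariant of the oriented manifold $M$, independent of the $\lambda_b$. When $t_\rho$ is regular, it is the WRT invariant up to a constant raised to the power $b_1(M)$.
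\item For every integral homology sphere $M$, we have $\tau_M=J_M^\fg(\xi)$.
\item In the semisimplified category of tilting modules with weights in $\Lambda$, the transparent objects form a super-Tannakian category. The de-equivariantization $\cB$ is a ribbon fusion category. Either $\cB$ is modular, or its transparent objects form $\sVec$ with trivial twist. The Reshetikhin--Turaev invariant of $\cB$ is $\tau_M$ in the first case and $2^{b_1(M)}\tau_M$ in the second.
\end{enumerate}
\end{theorem}

Assertions (1) and (2) solve Problem~\ref{prob:wrt}, and (3) answers Problem~\ref{prob:cat}. When $\cB$ is modular, $\tau$ extends to a topological quantum field theory by~\cite{Turaev}. Theorem~\ref{thm:category} proves (3) in a stronger form, which also covers the category of all finite-dimensional modules. We do not identify the supergroup whose representations are the transparent objects.

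Combining (2) with (3) allows the structure theory of fusion categories to be applied to $J_M^\fg$. For $\mathfrak{sl}_2$ the following consequence is known; see~\cite[\S12]{Habiro}.

\begin{corollary}\label{cor:six}
For every simple Lie algebra $\fg$ and every integral homology sphere $M$, we have $J_M^\fg(\xi)=1$ whenever $\xi^6=1$, and $J_M^\fg(\sqrt{-1})\in\{1,-1\}$.
\end{corollary}

Part~\ref{part:surgery} proves assertions (1) and (2). Part~\ref{part:category} proves assertion (3) and the corollary.

\subsection{Existence of admissible pairs}
We first check, by the usual Gauss sum argument, that admissibility excludes no root of unity.

\begin{lemma}\label{lem:admissible}
The pair $(\Lambda,\zeta)$ is admissible in each of the following cases:
\begin{enumerate}
\item $r$ is odd and $\Lambda=Q$;
\item $\zeta$ has odd order;
\item $r$ is even, $\zeta$ has order $2Dr$, and $[P:\Lambda]$ is odd.
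\end{enumerate}
For every $\xi$, one can choose $\zeta$ so that \textup{(2)} or \textup{(3)} holds with $\Lambda=P$.
\end{lemma}
\begin{proof}
Let $K$ be the group of $z\in\Lambda/rQ$ with $\xi^{(z,\mu)}=1$ for all $\mu\in\Lambda$, and put $\phi(z)=\xi^{(z,z)/2+(z,\rho)}$. On $K$ the function $\phi$ is a character, and $\phi(z)^2=\xi^{(z,z+2\rho)}=1$. Moreover,
\[
\Bigl|\sum_{x\in A}\theta_x\Bigr|^2=\sum_{z\in\Lambda/rQ}\ \sum_{x\in A}\frac{\theta_{x+z}}{\theta_x}=|A|\sum_{z\in K}\phi(z).
\]
It therefore suffices to show that $\phi(z)$ has odd order for $z\in K$. This is clear in cases (1) and (2).

In case (3), $\xi^a=1$ if and only if $a\in r\ZZ$. Put $k=[P:\Lambda]$. Then $kz=r\gamma$ with $\gamma$ in the lattice dual to $P$, which is spanned by the vectors $2\alpha/(\alpha,\alpha)$. Hence $(\gamma,\rho)\in\ZZ$ and $(\gamma,\gamma)/2\in d^{-1}\ZZ$. Since $r$ is even, $\phi(z)^k=\xi^{r^2(\gamma,\gamma)/2}$ equals $1$ for $d\le2$ and is a cube root of unity for $d=3$.

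Finally, the group of roots of unity of odd order is divisible, and every unit modulo $r$ lifts to a unit modulo $2Dr$. This gives the required choices of $\zeta$.
\end{proof}

From now on $(\Lambda,\zeta)$ is admissible.

\subsection{Origin of the method}
Jin and Wang~\cite{JW} prove the Kojima--Tachikawa conjecture with Weyl-equivariant Fourier transforms of polynomial-valued functions on finite abelian groups. In~\cite[Theorem~16.1]{JW} they restrict such a transform to alternating functions of the lowest possible degree. These functions are supported on the torsion classes of smallest centralizer, with one basis vector for each class. Our starting point is that this transform can replace the Kac--Peterson $S$-matrix, which is its degree-zero case.

Degenerate forms of the Kac--Peterson matrix also occur in the modular transformations of exceptional $W$-algebras~\cite{KW,AvE}. In particular, the subregular matrix of Arakawa and van Ekeren corresponds to degree one. The evaluation of characters at singular elements by a limit in Weyl's formula is classical; see~\cite{NPP} for principal torsion elements. The topological argument of Section~\ref{sec:kirby} goes back to~\cite{FR,RT}. Part~\ref{part:category} adapts the modularization of Brugui\`eres and M\"uger~\cite{Bruguieres,Mueger} to categories with infinitely many simple objects.

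\part{The surgery formula}\label{part:surgery}

\section{Main results and outline}

\subsection{Main results}
Let $\Rep$ be the category of finite-dimensional weight modules, with weights in $\Lambda$, over Lusztig's divided-power quantum group at $v=\xi^{1/2}$. We use the following standard facts~\cite{Lusztig,AP,Sawin}.

The category $\Rep$ is an abelian ribbon category with exact tensor product. Its simple objects $L_\lambda$ are the simple quotients of the highest weight modules $V_\lambda$, for dominant $\lambda\in\Lambda$. The character $\chi_\lambda$ of $V_\lambda$ is given by Weyl's formula, and link invariants colored by Weyl modules are the specializations at $\zeta$ of the generic invariants. On a highest weight module of weight $\lambda$, the twist $\theta$ acts by $\theta_{\lambda+\rho}$. A $0$-framed meridian colored by $V$ acts on it by $\chi_V(t_{\lambda+\rho})$, or by $\chi_V(t_{\lambda+\rho}^{-1})$ for the opposite orientation. In particular $\dim V=\chi_V(t_\rho)$. This number is real, because $-\rho\in W\rho$.

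\begin{definition}\label{def:twist}
A color in a ribbon category satisfies the \emph{twist identities} with constants $c_\pm$ if the following holds in every closed colored ribbon graph. A $\pm1$-framed unknot with this color, oriented either way and encircling a bunch of parallel strands, may be replaced by $c_\pm$ times the full twist $\theta^{\mp1}$ of the bunch.
\end{definition}

The main step is Proposition~\ref{prop:twist}, which shows that $\Omega$ satisfies the twist identities with nonzero constants.

\subsection{Proof outline}
In Section~\ref{sec:fourier} we express character values on minimal classes through the Fourier transform and evaluate a Gauss sum. In Section~\ref{sec:blocks} we show that closed graphs detect only the minimal classes, so that the Gauss sum gives the twist identities. In Section~\ref{sec:kirby} we deduce invariance under Kirby moves and compare $\tau_M$ with $J_M^\fg$. Section~\ref{sec:examples} contains examples in types $G_2$ and $E_8$.

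\section{Fourier transform on minimal classes}\label{sec:fourier}

\subsection{The lowest term of Weyl's formula}
Abbreviate $\Phi_x^+=\Phi_{t_x}^+$ and $\Delta_x=\Delta_{t_x}$, and put
\[
N_x=|\Phi_x^+|,\qquad N=N_\rho,\qquad p_x(u)=\frac{(x,u)^N}{N!}.
\]
The Fischer form is symmetric, $W$-invariant, and positive definite on real polynomials. It satisfies $\pair f{p_x}=f(x)$ for $f$ homogeneous of degree $N$. For $x,y\in\rho+\Lambda$, let
\[
\mathcal A(x,y;u)=\sum_{w\in W}\det(w)\,\xi^{(wx,y)}e^{(wx,u)}.
\]
For dominant $\lambda\in\Lambda$, Weyl's character and denominator formulas read
\begin{align}
\mathcal A(\lambda+\rho,y;u)&=\chi_\lambda(t_ye^u)\,\mathcal A(\rho,y;u),\label{eq:character}\\
\mathcal A(\rho,y;u)&=\prod_{\alpha\in\Phi^+}\bigl(\xi^{(\alpha,y)/2}e^{(\alpha,u)/2}-\xi^{-(\alpha,y)/2}e^{-(\alpha,u)/2}\bigr).\label{eq:denominator}
\end{align}
Thus the Taylor series of $\mathcal A(\rho,y;u)$ begins in degree $N_y$, with a nonzero multiple of $\Delta_y$. We denote its part of degree $N$ by
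\begin{equation}\label{eq:delta}
\delta_y=\sum_{w\in W}\det(w)\,\xi^{(w\rho,y)}\,wp_\rho,
\qquad\text{and put}\quad m_y=\pair{\delta_y}{\delta_y}.
\end{equation}
The function $y\mapsto\delta_y$ is defined on $A$. Equations \eqref{eq:delta} and \eqref{eq:denominator} give
\begin{equation}\label{eq:alternating}
\delta_{wy}=\det(w)\,w\delta_y,\qquad \delta_{-y}=\eta\,\delta_y,\qquad\text{where }\eta=(-1)^{|\Phi^+|-N}.
\end{equation}
We call $x$ minimal if $t_x$ lies in a minimal class.

\begin{lemma}\label{lem:weyl}
The element $\rho$ is minimal. Let $\lambda\in\Lambda$ be dominant, put $x=\lambda+\rho$, and let $y$ be minimal.
\begin{enumerate}
\item If $x$ is not minimal, then $\chi_\lambda(t_y)=0$. In particular $\dim V_\lambda=0$.
\item If $x$ is minimal, then $\dim V_\lambda=\delta_x(x)/\delta_\rho(\rho)\ne0$, and
\begin{equation}\label{eq:key}
m_x\,\frac{\chi_\lambda(t_y)}{\dim V_\lambda}\,\delta_y=\delta_\rho(\rho)\sum_{w\in W}\xi^{(wx,y)}\delta_{wx}.
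\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be a scalar variable. Replacing $w$ by $w^{-1}$ shows that $\mathcal A(x,\rho;h\rho)=\mathcal A(\rho,x;hx)$. Hence
\[
\mathcal A(\rho,x;hx)=\chi_\lambda(t_\rho e^{h\rho})\,\mathcal A(\rho,\rho;h\rho).
\]
The vectors $x$ and $\rho$ are strictly dominant, so the two functions $\mathcal A$ vanish at $h=0$ to orders exactly $N_x$ and $N$. It follows that $N_x\ge N$ and $\dim V_\lambda=\delta_x(x)/\delta_\rho(\rho)$, which is nonzero precisely when $N_x=N$. Every element of $A$ has a strictly dominant representative, so $\rho$ is minimal. Consequently $\delta_x=0$ unless $x$ is minimal, in which case \eqref{eq:denominator} gives
\begin{equation}\label{eq:m}
m_x=\eta\,\pair{\Delta_x}{\Delta_x}\prod_{\alpha\in\Phi^+\setminus\Phi_x^+}|1-\alpha(t_x)|^2\ne0.
\end{equation}

The part of degree $N$ in \eqref{eq:character} is
\begin{equation}\label{eq:degreeN}
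\chi_\lambda(t_y)\,\delta_y=\sum_{w\in W}\det(w)\,\xi^{(wx,y)}\,wp_x.
\end{equation}
Let $W_x$ be generated by the reflections $s_\alpha$ with $\alpha\in\Phi_x^+$. For such $\alpha$ and any $z\in P$,
\[
(s_\alpha x,z)=(x,z)-(x,\alpha)\,\frac{2(\alpha,z)}{(\alpha,\alpha)}\equiv(x,z)\pmod r.
\]
Thus $\xi^{(wx,y)}$ is constant on each coset $wW_x$. We may therefore replace $p_x$ in \eqref{eq:degreeN} by its $W_x$-alternating part $p_x'$, which is divisible by $\Delta_x$. If $N_x>N$, then $p_x'=0$, proving (1).

If $N_x=N$, then $p_x'$ is a multiple of the $W_x$-alternating polynomial $\delta_x$. Since $\pair{\delta_x}{p_x'}=\pair{\delta_x}{p_x}=\delta_x(x)$, we have $p_x'=\delta_x(x)\delta_x/m_x$. Substituting this into \eqref{eq:degreeN} and using \eqref{eq:alternating} gives \eqref{eq:key}.
\end{proof}

\subsection{Orthogonality and the Gauss sum}
Write $\chi(b)$ for the value of a character on a class $b$, and put $\cD=\sum_{b\in\cM}w_b>0$.

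\begin{proposition}\label{prop:fourier}
There is a symmetric matrix $s$ indexed by $\cM$, with $s(o,b)=1$ for all $b$, which has the following properties.
\begin{enumerate}
\item If $t_{\lambda+\rho}\in b\in\cM$, then $\chi_\lambda(b')=(\dim V_\lambda)\,s(b,b')$ for all $b'\in\cM$.
\item The sum $\sum_bw_b\,s(b,b')$ equals $\cD$ for $b'=o$ and vanishes otherwise.
\item For minimal $x$, the number $\theta_x$ depends only on the class $b$ of $t_x$. Denoting it by $\theta_b$, there are nonzero constants $c_\pm$ such that
\[
\sum_{b\in\cM}w_b\,\theta_b^{\pm1}\,s(b,b')=c_\pm\,\theta_{b'}^{\mp1}\qquad(b'\in\cM).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For minimal $x=\lambda+\rho$ and $y$, put $s(x,y)=\chi_\lambda(t_y)/\dim V_\lambda$. Pairing \eqref{eq:key} with $\delta_y$ gives
\[
s(x,y)=\frac{\delta_\rho(\rho)}{m_xm_y}\sum_{w\in W}\det(w)\,\xi^{(wx,y)}\pair{w\delta_x}{\delta_y}.
\]
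The right side is a symmetric function of the images of $x$ and $y$ in $A$. By definition $s(x,y)$ depends on $y$ only through its class, so the same holds for $x$. This defines the matrix and proves (1).

Let $f$ be a $W$-invariant function on $A$. Multiply \eqref{eq:key} by $f(x)$ and sum over the minimal $x\in A$. As $\delta$ vanishes elsewhere, we obtain a Fourier transform:
\begin{equation}\label{eq:transform}
\Bigl(\sum_{x\text{ minimal}}f(x)\,m_x\,s(x,y)\Bigr)\delta_y
=|W|\,\delta_\rho(\rho)\sum_{x\in A}\xi^{(x,y)}f(x)\,\delta_x.
\end{equation}
By \eqref{eq:delta}, the last sum equals
\begin{equation}\label{eq:expanded}
\sum_{w\in W}\det(w)\,wp_\rho\sum_{x\in A}f(x)\,\xi^{(x,y+w\rho)}.
\end{equation}
All nonempty fibers of $x\mapsto t_x$ on $A$ have the same size. Hence, by \eqref{eq:weights} and \eqref{eq:m}, the sum of $m_x$ over the $x\in A$ with $t_x\in b$ is $w_b$ times a nonzero constant independent of $b$.

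Take $f=1$. The inner sum in \eqref{eq:expanded} vanishes unless $t_y=t_{-w\rho}$, and this forces $t_y\in o$. For $t_y\in o$ we have $s(x,y)=1$. This proves (2).

Now take $f(x)=\theta_x^{\pm1}$, and put $G_\pm=\sum_{x\in A}\theta_x^{\pm1}$. These sums are complex conjugate and are nonzero by admissibility. For $z\in\Lambda$, the translation $x\mapsto x\pm z$ of $A$ gives
\[
\sum_{x\in A}\theta_x^{\pm1}\xi^{(x,z)}=G_\pm\,\xi^{\mp(z,z)/2}.
\]
The vector $z=y+w\rho$ lies in $\Lambda$, and $\xi^{(z,z)/2}=\xi^{(\rho,\rho)}\theta_y\,\xi^{(w\rho,y)}$. Therefore \eqref{eq:expanded} equals
\[
G_\pm\,\xi^{\mp(\rho,\rho)}\,\theta_y^{\mp1}\,\delta_{\mp y}.
\]
Since $\delta_{-y}=\eta\delta_y\ne0$, the scalar in parentheses in \eqref{eq:transform} is $\theta_y^{\mp1}$ times a nonzero constant independent of $y$. That scalar depends only on the class of $t_y$, and hence so does $\theta_y$. Grouping its terms by classes proves (3).
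\end{proof}

\section{Blocks and quantum traces}\label{sec:blocks}

Say that a module has \emph{class $b$} if all its composition factors $L_\lambda$ satisfy $t_{\lambda+\rho}\in b$.

\begin{lemma}\label{lem:blocks}
Every $V\in\Rep$ decomposes naturally as $\bigoplus_bV_b$, with $V_b$ of class $b$. If $b$ is not minimal, then $\dim V_b=0$. For $b'\in\cM$,
\begin{equation}\label{eq:blockcharacter}
\chi_V(b')=\sum_{b\in\cM}(\dim V_b)\,s(b,b').
\end{equation}
\end{lemma}
\begin{proof}
Colored meridians define natural endomorphisms of the identity functor, and these commute by naturality. Their eigenvalues on $L_\lambda$ determine the $W$-orbit of $t_{\lambda+\rho}$, because characters separate $W$-orbits in $T$. The joint generalized eigenspaces give the decomposition.

The meridians act by scalars on $V_\lambda$, so all its composition factors have the same class. By triangularity, $\chi_{V_b}$ is an integral combination of the $\chi_\lambda$ with $t_{\lambda+\rho}\in b$. The remaining assertions follow from Lemma~\ref{lem:weyl}(1) and Proposition~\ref{prop:fourier}(1).
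\end{proof}

\begin{lemma}\label{lem:trace}
Let $z$ be a natural endomorphism of the identity functor of $\Rep$ that vanishes on every simple module of minimal class. Then $\operatorname{tr}(z_V\varphi)=0$ for every $V$ and every $\varphi\in\End(V)$. Hence every closed ribbon graph with a coupon labeled $z_V$ has value zero.
\end{lemma}
\begin{proof}
The module $V$ has a composition series preserved by $\varphi$: take a simple submodule of an eigenspace of $\varphi$, and continue in the quotient. The quantum trace is additive along this series~\cite[\S4.7]{EGNO}. A composition factor contributes its dimension times the scalars by which $z$ and $\varphi$ act on it. If its class is minimal, then $z$ acts by zero. Otherwise its dimension is zero by Lemma~\ref{lem:blocks}.

Finally, a closed graph with a coupon $z_V$ is isotopic to the closure of $z_V\varphi$ for some $\varphi$.
\end{proof}

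\begin{proposition}\label{prop:twist}
For each $b\in\cM$, let $X_b$ be a module of class $b$ with $\dim X_b\ne0$. Then the color $\sum_bw_bX_b/\dim X_b$ satisfies the twist identities with the constants $c_\pm$ of Proposition~\ref{prop:fourier}.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:trace} to the endomorphism which is $\theta^{\pm1}-\theta_b^{\pm1}$ on modules of class $b$ and zero on the other classes. It shows that the framing of the unknot colored by $X_b$ may be replaced by the scalar $\theta_b^{\pm1}$.

After this replacement the unknot acts on the encircled strands by a natural endomorphism $z_\pm$ of the identity functor. By \eqref{eq:blockcharacter} and Proposition~\ref{prop:fourier}(3), its value on a simple module of minimal class $b'$ is
\[
\sum_{b\in\cM}w_b\,\theta_b^{\pm1}s(b,b')=c_\pm\theta_{b'}^{\mp1}.
\]
Reversing the orientation replaces $b'$ by the class of inverses. That class is minimal and has the same twist, since $t_y^{-1}=t_{-y}$ and $\theta_{-y}=\theta_y$. For either orientation, Lemma~\ref{lem:trace} therefore applies to $z_\pm-c_\pm\theta^{\mp1}$.
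\end{proof}

\section{Kirby moves and the unified invariant}\label{sec:kirby}

The next lemma requires neither finiteness nor semisimplicity.

\begin{lemma}\label{lem:kirby}
In a complex-linear ribbon category with $\End(\mathbf 1)=\CC$, suppose that a color $\Omega$ satisfies the twist identities with nonzero constants $c_\pm$. Let $K$ be a circle component of a closed colored ribbon graph.
\begin{enumerate}
\item Let $\Omega'$ satisfy the twist identities with constants $c'_\pm$. Then coloring $K$ by $\Omega'$ or by $(c'_+/c_+)\Omega$ gives the same value, and this value is independent of the orientation of $K$.
\item If $K$ is colored by $\Omega$, then sliding any other strand over $K$ preserves the value.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a small disk transverse to the graph, insert $\theta^{\pm1}$ on the strands that cross it, and add its boundary with framing $\pm1$ and color $\Omega$. This multiplies the value by $c_\pm$. Disks meeting $K$ twice allow us to change its self-crossings, and disks meeting it once allow us to change its framing. After finitely many such steps, $K$ is an unknot with framing $+1$, and we remove it by the twist identity. The resulting graph depends on neither the color nor the orientation of $K$. This proves (1).

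For (2), perform the same steps before and after the slide, keeping the parallel copy of $K$ in a thin neighborhood of $K$. Each twist is a homeomorphism of the complement of the added circle, so the two graphs continue to differ by a slide over $K$. Removing the $+1$-framed unknot $K$ and inserting $\theta^{-1}$ redraws the rest of the graph in the $3$-sphere obtained by surgery on $K$. In that sphere the slide is an isotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
By Proposition~\ref{prop:twist}, the color \eqref{eq:omega} satisfies the twist identities with nonzero constants independent of the $\lambda_b$. Taking an empty bunch identifies these constants with the values of the $\pm1$-framed unknots. Lemma~\ref{lem:kirby} shows that $J_L(\Omega,\ldots,\Omega)$ is independent of orientations and of the $\lambda_b$, and is preserved by handle slides. Adding a split $\pm1$-framed unknot multiplies it by $c_\pm$ and increases $\sigma_\pm$ by one. Kirby's theorem~\cite{Kirby} now gives the invariance of $\tau_M$.

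If $t_\rho$ is regular, then $N=0$ and $m_{\lambda+\rho}=\delta_\rho^2(\dim V_\lambda)^2$. Up to a scalar and the choice of representatives, $\Omega$ is then the sum of $(\dim V_\lambda)V_\lambda$ over $\lambda+\rho\in A$. This is the usual color of~\cite{Le}. Multiplying $\Omega$ by a scalar $a$ multiplies $\tau_M$ by $a^{b_1(M)}$.
\end{proof}

Habiro and L\^e call a color a \emph{strong Kirby color} at $\zeta$ if three conditions hold after evaluation at $\zeta$~\cite[\S8.4]{HL}. Its values on the $\pm1$-framed unknots are nonzero. The value of a link carrying this color on all components is preserved by handle slides. Slides over a component with this color also preserve the value when the other components are colored by modules with weights in $Q$. Their comparison theorem places no condition on the order of $\zeta$.

\begin{theorem}[{\cite[Theorem~8.8]{HL}}]\label{thm:HL}
The normalized surgery invariant defined by any strong Kirby color at $\zeta$ takes the value $J_M^\fg(\zeta^{2D})$ on every integral homology sphere $M$.
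\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Lemma~\ref{lem:kirby}(2) allows arbitrary colors with weights in $\Lambda\supset Q$ on the other components. Thus $\Omega$ is a strong Kirby color, and Theorem~\ref{thm:HL} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Type \texorpdfstring{$G_2$}{G2} at a fifth root of unity}
Let $\xi=e^{2\pi i/5}$ and $\varphi=(1+\sqrt5)/2$. The $t_x$ are the $25$ elements of $T$ with $t^5=1$, and none is regular. The nontrivial ones form four orbits of size six, each with $N_x=1$. Label a representative by $(j,k)$ if the long and short simple roots take the values $\xi^j$ and $\xi^k$ on it. Since $|1-\xi^2|=\varphi\,|1-\xi|$, the definitions give
\begin{center}
\begin{tabular}{lcccc}
\toprule
$b$ & $o=(1,0)$ & $(1,1)$ & $(0,1)$ & $(2,0)$\\
\midrule
$w_b$ & $1$ & $3\varphi^2$ & $3\varphi^4$ & $\varphi^6$\\
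$\theta_b$ & $1$ & $\xi^2$ & $\xi^4$ & $\xi^6$\\
\bottomrule
\end{tabular}
\end{center}
The factors $3$ come from the Fischer norm of a long root. Thus $c_\pm=(1+\varphi^2\xi^{\pm2})^3$ and $\tau_{S^1\times S^2}=(1+\varphi^2)^3$. These numbers agree with those of a product of three Fibonacci categories, with the simple objects grouped into $S_3$-orbits.

\subsection{Type \texorpdfstring{$E_8$}{E8}}
The lattice is even and unimodular, so every $\zeta$ is admissible and the $t_x$ are all the elements with $t^r=1$. In terms of the exponents $e_j$, the number of positive roots of height divisible by $r$ is $N=\sum_j\lfloor e_j/r\rfloor$.

Suppose that $r>1$ divides $20$, $24$ or $30$. The residues of the exponents modulo $r$ are then nonzero and symmetric under negation. Hence the centralizer of $t_\rho$ has dimension $8+2N=240/r$. By Reeder's theorem~\cite{Reeder}, an element of order $m$ has centralizer of dimension at least $240/m$, and at most one conjugacy class of order $m$ attains this bound. It follows that $\cM=\{o\}$, so $\Omega$ may be taken to be the trivial module. Therefore
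\[
J_M^{E_8}(\xi)=1\qquad\text{whenever }\xi^{20}=1,\ \xi^{24}=1\text{ or }\xi^{30}=1.
\]

\part{Semisimplification}\label{part:category}

\section{Main results and outline}

\subsection{Main results}
Let $\cT\subset\Rep$ be a full subcategory closed under direct sums, direct summands, tensor products and duals, whose characters span $\ZZ[\Lambda]^W$. The tilting modules form such a subcategory~\cite{AP,Sawin}, and so does $\Rep$ itself.

Let $\cC$ be the quotient of $\cT$ by its negligible morphisms, that is, by the kernel of the trace pairing. It is a semisimple ribbon category whose simple objects are the indecomposable objects of $\cT$ of nonzero dimension~\cite[\S2]{EO}. By Lemma~\ref{lem:blocks}, each simple object has a minimal class. Every minimal class $b$ occurs, because $\chi_V\mapsto\dim V_b$ is a nonzero linear function on $\ZZ[\Lambda]^W$.

\begin{theorem}\label{thm:category}
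Let $\cZ\subset\cC$ be the subcategory of transparent objects.
\begin{enumerate}
\item The simple objects of $\cZ$ are those of class $o$. The twist is trivial on $\cZ$, and there is a super fiber functor $\omega\colon\cZ\to\sVec$.
\end{enumerate}
Put $(\cS,a)=(\Vect,1)$ if every $\omega(Z)$ is even, and $(\cS,a)=(\sVec,2)$ otherwise.
\begin{enumerate}[start=2]
\item The de-equivariantization $\cB$ of $\cC$ along $\omega\colon\cZ\to\cS$ is a ribbon fusion category whose transparent objects form $\cS$.
\item The simple objects of $\cB$ are partitioned into nonempty sets indexed by $\cM$. Those indexed by $b$ have twist $\theta_b$ and equal dimensions up to sign, and their squared dimensions add up to $aw_b$.
\item The Reshetikhin--Turaev invariant of $\cB$ is $a^{b_1(M)}\tau_M$.
\end{enumerate}
\end{theorem}

Here the Reshetikhin--Turaev invariant is given by the formula of Theorem~\ref{thm:main}(1) for the color $\Omega_\cB=\sum_Y(\dim Y)Y$, where $Y$ runs over the simple objects of $\cB$. Taking tilting modules for $\cT$ gives Theorem~\ref{thm:main}(3).

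\subsection{Proof outline}
In Section~\ref{sec:transparent}, a handle slide identifies the transparent objects. Positivity of the $w_b$ then shows that each class is generated by one object over $\cZ$. In Section~\ref{sec:fusion} we deduce that $\cB$ is finite and semisimple, and compare the two surgery colors. Section~\ref{sec:six} proves Corollary~\ref{cor:six}.

\section{Transparent objects}\label{sec:transparent}

\begin{proof}[Proof of Theorem~\ref{thm:category}\textup{(1)}]
Let $X\in\cC$ be simple of class $b$. If $X$ is transparent, then a meridian colored by $V\in\cT$ acts on it by $\dim V$. Hence $\chi_V(b)=\chi_V(o)$ for all such $V$, so $b=o$.

Conversely, let $b=o$, and take $Y\in\cT$ and $\psi\in\End(X\otimes Y)$. Add to the closure of $\psi$ a $0$-framed meridian of the $X$-strand, colored by $\Omega$. By Lemma~\ref{lem:kirby}(2) we may slide the $Y$-strand over this meridian. This inserts the double braiding $\beta$ of $X$ and $Y$ and leaves the meridian in place. By Proposition~\ref{prop:fourier}(2) and Lemma~\ref{lem:trace}, the meridian contributes the factor $\cD\ne0$ to both graphs. Thus $\operatorname{tr}(\beta\psi)=\operatorname{tr}(\psi)$ for every $\psi$, which says that $\beta=1$ in $\cC$.

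The twist on $\cZ$ is $\theta_o=1$. The length of $V^{\otimes n}$ in $\cC$ is at most the $n$th power of the vector space dimension of $V$. A symmetric tensor category over $\CC$ with such a growth bound has a super fiber functor, by Deligne's theorem~\cite{Deligne}. See~\cite{Coulembier} for the case without a tensor generator.
\end{proof}

For $V\in\cC$, the summand $V_o$ is therefore its largest transparent subobject.

\begin{lemma}\label{lem:generation}
Let $X,Y\in\cC$ be simple of the same class $b$. Then $\dim(Y\otimes X^*)_o\ne0$, and $Y$ is a summand of $Z\otimes X$ for some $Z\in\cZ$. Conversely, every simple summand of $Z\otimes X$ with $Z\in\cZ$ has class $b$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:blockcharacter}, the symmetry of $s$ and Proposition~\ref{prop:fourier}(2) give
\[
\dim V_o=\cD^{-1}\sum_{b'\in\cM}w_{b'}\,\chi_V(b').
\]
On elements of finite order the character of $X^*$ is the complex conjugate of that of $X$. Hence
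\[
\dim(Y\otimes X^*)_o=\frac{\dim X\,\dim Y}{\cD}\sum_{b'\in\cM}w_{b'}\,|s(b,b')|^2.
\]
The sum is positive, since all $w_{b'}$ are positive and $s(b,o)=1$. Thus $Y\otimes X^*$ contains a transparent simple object $Z$, and $\Hom(Z\otimes X,Y)\ne0$.

For the converse, transparency of $Z$ shows that every meridian acts on $Z\otimes X$ by the same scalar as on $X$.
\end{proof}

\section{The fusion category}\label{sec:fusion}

\subsection{De-equivariantization}
Give $\cS$ the trivial twist, so that $\omega$ is a ribbon functor. If $\cS=\sVec$, its odd line $\epsilon$ then has dimension $-1$. Let $F$ be the affine supergroup of tensor automorphisms of $\omega$, and let $R$ be the commutative algebra in $\operatorname{Ind}\cZ$ representing $Z\mapsto\Hom(\omega Z,\mathbf 1)$.

By definition, $\cB$ is the idempotent completion of the category of free $R$-modules $\Pi X=R\otimes X$, for $X\in\cC$. The algebra $R$ is commutative and transparent, with trivial twist. Hence $\cB$ is a ribbon category and $\Pi\colon\cC\to\cB$ is a ribbon functor. Adjunction and duality give
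\begin{equation}\label{eq:homs}
\Hom_\cB(\Pi X,\Pi Y)=\Hom_\cS\bigl(\mathbf 1,\omega((Y\otimes X^*)_o)\bigr),
\end{equation}
with composition induced by evaluation. In particular, the summands of the objects $\Pi Z$ with $Z\in\cZ$ form a copy of $\cS$, and $\Pi$ restricts to $\omega$ on $\cZ$.

\subsection{Finiteness and semisimplicity}
For each $b\in\cM$, fix a simple object $X_b\in\cC$ of class $b$, and put $E_b=(X_b\otimes X_b^*)_o$.

\begin{lemma}\label{lem:separable}
The object $E_b$ is a separable algebra in $\cZ$. Consequently $\omega(E_b)$ is a finite-dimensional semisimple algebra.
\end{lemma}
\begin{proof}
The quantum trace makes $X_b\otimes X_b^*$ a symmetric Frobenius algebra. Since $\cZ$ is closed under tensor products and duals, $E_b$ is a subalgebra on which the trace pairing is nondegenerate. Let $\gamma\colon\mathbf 1\to E_b\otimes E_b$ be the corresponding copairing.

We have $\Hom(\mathbf 1,E_b)=\End_\cC(X_b)=\CC$. The composite of $\gamma$ with multiplication is therefore a scalar $c$ times the unit. Taking its trace gives $c\dim X_b=\dim E_b$, so $c\ne0$ by Lemma~\ref{lem:generation}. Thus $\gamma/c$ is a separability idempotent. Its image under $\omega$ is a separability idempotent of the underlying algebra of $\omega(E_b)$.
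\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:category}\textup{(2)--(4)}]
Let $\cB_b$ consist of the summands of images of objects of class $b$. By \eqref{eq:homs} and the last assertion of Lemma~\ref{lem:generation}, there are no nonzero morphisms between different $\cB_b$.

Put $U_b=\Pi X_b$ if $a=1$, and $U_b=(\mathbf 1\oplus\epsilon)\otimes\Pi X_b$ if $a=2$. By Lemma~\ref{lem:generation}, every object of $\cB_b$ is a summand of a sum of copies of $U_b$. By \eqref{eq:homs}, the algebra $\End(U_b)$ is $\omega(E_b)$ if $a=1$, and is its crossed product with the parity action of $\ZZ/2$ if $a=2$. It is semisimple by Lemma~\ref{lem:separable}. Hence each $\cB_b$ is semisimple with finitely many simple objects. As $\cM$ is finite, $\cB$ is a fusion category.

The twist on $\cB_b$ is $\theta_b$, and a meridian colored by $\Pi V$ acts there by $\chi_V(b)$. A transparent simple object must therefore lie in $\cB_o=\cS$. Conversely, the objects of $\cS$ are transparent. This proves (2).

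The supergroup $F$ acts on the algebra $\omega(E_b)$ and preserves its trace. The invariants are $\Hom(\mathbf 1,E_b)=\CC$. Every even central idempotent is killed by all superderivations. The sum of an $F(\CC)$-orbit of minimal even central idempotents is thus invariant, so there is only one orbit. These idempotents index the simple objects of $\cB_b$, taken up to tensoring with $\epsilon$ when $a=2$. The dimension of a simple summand of $\Pi X_b$ is the trace of the corresponding primitive even idempotent. It follows that the simple objects of $\cB_b$ have equal dimensions up to sign.

Put $\Omega'=\sum_bw_b\,\Pi X_b/\dim X_b$. By Proposition~\ref{prop:twist}, the two natural endomorphisms compared in each twist identity agree in $\cC$. They then agree on every $\Pi V$ and on its summands. Thus $\Omega'$ satisfies the twist identities in $\cB$, with the constants $c_\pm$.

In any ribbon fusion category the color $\Omega_\cB$ has the handle-slide property~\cite{Turaev,Bruguieres}, so it also satisfies the twist identities, with some constants. By Lemma~\ref{lem:kirby}(1), there is a scalar $a'$ such that $\Omega_\cB$ may be replaced by $a'\Omega'$ in all closed graphs. Choose a color from $\cT$ whose character is $1$ on $b$ and $0$ on the other minimal classes. Its Hopf links with $\Omega_\cB$ and with $a'\Omega'$ give
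\[
\sum_{Y\in\cB_b\text{ simple}}(\dim Y)^2=a'w_b.
\]
The case $b=o$ shows that $a'=a$, completing (3). Finally, $\Omega'$ defines the invariant $\tau_M$, by Proposition~\ref{prop:twist} and Lemma~\ref{lem:kirby}(1) in $\Rep$. This proves (4).
\end{proof}

\section{Fourth and sixth roots of unity}\label{sec:six}

We use the following results on fusion categories over $\CC$. Write $\mathrm{TV}_{\mathcal E}$ for the Turaev--Viro invariant of a spherical fusion category $\mathcal E$, normalized to be $1$ on $S^3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\FPdim\mathcal E$ is an integer, then it equals the global dimension, and $\mathcal E$ has a unique spherical structure with $\dim=\FPdim$~\cite[Propositions~8.23 and~8.24]{ENO1}.
\item If a modular category has integer global dimension, then each prime divisor of that dimension divides the order of the twist~\cite[Theorem~3.9]{BNRW}.
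\item If $\FPdim\mathcal E=2^j3^k$, then $\mathcal E$ is Morita equivalent to a category obtained from $\Vect$ by iterated extensions graded by cyclic groups~\cite[Theorem~1.6]{ENO2}.
\item The invariant $\mathrm{TV}_{\mathcal E}$ depends only on the Drinfeld center of $\mathcal E$ as a ribbon category~\cite{TV2}. If $\mathcal E$ is graded by a finite group $\Gamma$ and $\Hom(\pi_1M,\Gamma)$ is trivial, then $\mathcal E$ and its neutral component give the same value on $M$~\cite{TV1}. If $\mathcal E$ is modular and $M$ is a homology sphere, then $\mathrm{TV}_{\mathcal E}(M)$ is the product of the Reshetikhin--Turaev invariants of $M$ and $-M$~\cite{Turaev}.
\end{enumerate}

\begin{proposition}\label{prop:unit}
If $r\in\{2,3,4,6\}$, then $J_M^\fg(\xi)\,J_{-M}^\fg(\xi)=1$ for every integral homology sphere $M$.
\end{proposition}
\begin{proof}
For $r=3$ take $\Lambda=Q$. For even $r$, take $\zeta$ of order $2Dr$ and let $\Lambda/Q$ be the Sylow $2$-subgroup of $P/Q$. These pairs are admissible by Lemma~\ref{lem:admissible}. The exponent defining $\theta_x$ lies in $\ZZ[1/2]$, so the orders of the twists have no prime divisors other than $2$ and $3$. Let $\cB$ be the fusion category obtained from tilting modules.

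Let $\cB_Q\subset\cB$ be generated by the images of modules with weights in $Q$. A simple object $Y$ of $\cB_Q$ is a summand of $\Pi X$, where $X\in\cC$ is simple with weights in $Q$. The number $\dim X$ is real and lies in $\ZZ[\xi]$, so it is an integer. By Theorem~\ref{thm:category}(3) it is a nonzero integral multiple of $\dim Y$. Thus the algebraic integer $\dim Y$ lies in $\ZZ$.

The Drinfeld center of $\cB_Q$ is therefore modular with integer dimensions. Its Frobenius--Perron character is given by the column of its $S$-matrix indexed by some simple object $Y_0$. By orthogonality, its Frobenius--Perron dimension is its global dimension divided by $(\dim Y_0)^2$. This is a rational algebraic integer. Passing to the center squares both dimensions, so (a) shows that $\FPdim\cB_Q$ equals the global dimension of $\cB_Q$. Hence $\FPdim Y=|\dim Y|\in\ZZ$ for all simple $Y\in\cB_Q$.

Every simple $Y\in\cB$ has $Y\otimes Y^*\in\cB_Q$, so $\FPdim\cB$ is an integer too. Comparing the given spherical structure with that of (a), we see that the signs of the dimensions define a $\ZZ/2$-grading of $\cB$. Let $\cB^+$ be its neutral component.

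If $a=1$, put $\cB'=\cB$. If $a=2$, then $\dim\epsilon=-1$ gives $\cB=\cB^+\boxtimes\sVec$, and we put $\cB'=\cB^+$. In both cases $\cB'$ is modular, and its Reshetikhin--Turaev invariant on homology spheres is $\tau$. By (b) its dimension has the form $2^j3^k$, and hence so does that of $\cB^+$. The group $\pi_1M$ has no nontrivial cyclic quotient. Using the positive spherical structures in (c), we obtain from (d) that
\[
\tau_M\,\tau_{-M}=\mathrm{TV}_{\cB'}(M)=\mathrm{TV}_{\cB^+}(M)=\mathrm{TV}_{\Vect}(M)=1.
\]
Theorem~\ref{thm:main}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
We have $J_M^\fg(1)=1$, and the Taylor series of $J_M^\fg$ at $q=1$ is obtained from the Le--Murakami--Ohtsuki invariant by the weight system of $\fg$; see~\cite[\S1.3]{HL} and~\cite{KLO}. Up to sign, the degree-one term of that invariant is half the Casson invariant times the theta graph~\cite{LMO}. The theta graph has weight $24(\rho,\rho)$, and $12(\rho,\rho)=3(2\rho,2\rho)\in6\ZZ$. Hence the linear Taylor coefficient is divisible by $6$.

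Choose $f\in\ZZ[q]$ congruent to $J_M^\fg$ modulo $(1-q)\cdots(1-q^6)$. It has the same values as $J_M^\fg$ at all roots of unity of order at most six, and
\[
f\equiv1\pmod{\bigl(6,\ (q-1)^2\bigr)}.
\]
By Proposition~\ref{prop:unit}, its values at orders $2,3,4,6$ are units of $\ZZ[\xi]$, and hence are roots of unity.

Let $\kappa$ be a primitive cube root of unity. The congruences $f(-1)\equiv1\pmod4$ and $f(\kappa)\equiv1\pmod3$ force $f(-1)=f(\kappa)=1$. The congruence $f(\sqrt{-1})\equiv1\pmod2$ forces $f(\sqrt{-1})=\pm1$. Finally, $f(-\kappa)\equiv f(\kappa)\pmod2$ gives $f(-\kappa)=\pm1$, and $f(-\kappa)\equiv f(-1)\pmod{1-\kappa}$ selects the positive sign.
\end{proof}

\end{document}
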